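\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Entire Solutions of the Hypergeometric Difference Equation]
{Entire Solutions of the Difference Equation for the Heckman-Opdam Hypergeometric Function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all Weyl-invariant entire solutions of the difference equations satisfied by the Heckman-Opdam hypergeometric function in its spectral variable, at regular points and for all root systems and complex multiplicities. The hypergeometric function is shown to be the only solution below an optimal growth rate, also at singular points. For positive multiplicities a single one of the equations characterizes it, given a bound in all directions.
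\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The Heckman-Opdam hypergeometric function $F_\xi(x)$ \cite{HS,O95} is an eigenfunction in two ways. In the position variable $x$ it diagonalizes the hyperbolic Calogero-Moser system, and in the spectral variable $\xi$ the rational Ruijsenaars-Schneider system. This bispectral property \cite{DG,Rui} was established for general root systems by Cherednik \cite{C97}, who attached to every Weyl-invariant Laurent polynomial $E$ a difference operator $D_E$ in $\xi$ with $D_EF=E(x)F$. Closed formulas for these operators were given by Cherednik and Chalykh \cite{Cha} for the (quasi-)minuscule weights, and by van Diejen and Emsiz \cite{DE} for all small weights. The latter formulas provide a complete system of equations for the classical root systems. For type $A$, see also \cite{BG,KK}.

The two eigenvalue problems are not equally well understood. The differential system has a finite-dimensional solution space, in which regularity at the origin singles out $F$. A solution of the difference system, by contrast, can be multiplied by any invariant periodic function. At the level of the Macdonald operators, Harish-Chandra series are known to span the meromorphic solutions over the field of periodic functions \cite{LS,MS,M}, and Stokman \cite{Sto} expanded the basic hypergeometric function in this basis. Such a description does not tell which solutions are entire. The closest uniqueness statement known to us is \cite[Rem.~2 and Sec.~4]{DE}: following R\"osler \cite{Ros}, one recovers $F$ from its values on a lattice cone by Carlson's theorem. This needs a bound in all complex directions, and in rank one it reaches only half of the growth rate that turns out to be admissible.

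Here we strengthen the main theorem of \cite{DE} to an equivalence. For regular $x$, the Weyl-invariant entire solutions are exactly the Harish-Chandra expansions of $F$ with an arbitrary periodic entire function inserted (Theorem~\ref{T1}). The solutions of prescribed growth in the imaginary directions are counted by the lattice points of a convex set, and this count persists at the singular real points (Theorem~\ref{T2}). We thus obtain a characterization of $F$ that is optimal both in the growth rate and in the range of the multiplicities (Corollary~\ref{C3}). Finally, any one of the nontrivial equations in \cite[Thm.~1]{DE} determines $F$ when the growth in the real directions is controlled too (Theorem~\ref{T4}). This covers the exceptional root systems, for which the explicit equations of \cite{DE} do not generate the whole system.

The method is to use a solution of the difference system as initial value for the Knizhnik-Zamolodchikov (KZ) equations of Matsuo and Cherednik \cite{Mat,C91}, and to read off the periodic function at infinity. At singular points we borrow the idea behind the KZ functor \cite{GGOR,VV}, namely that a sufficiently large module over a Cherednik algebra is detected at nearby regular points. The proof of Theorem~\ref{T4} combines R\"osler's use of Carlson's theorem with an argument of Choquet-Deny type \cite{CD}.

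Section~\ref{sec2} collects the known facts that we use, and Section~\ref{sec3} states the results for the complete system. They are proved in Sections~\ref{sec4} and~\ref{sec5}. Section~\ref{sec6} treats a single equation.

\section{Preliminaries}\label{sec2}

\subsection{Hypergeometric function}
Let $R$ be an irreducible crystallographic root system, reduced or not, spanning a Euclidean space $V$ of dimension $n$. We write $W$ for the Weyl group, $Q$ and $P$ for the root and weight lattices, and $Q^\vee$ and $P^\vee$ for the lattices dual to $P$ and $Q$. Positive roots $R^+$ with basis $\alpha_1,\dots,\alpha_n$ determine the cones $Q^+$ and $P^+$ and the closed chamber $C$. For $\lambda\in P^+$, let $P(\lambda)$ be the saturated set with highest weight $\lambda$, and let $m_\lambda=\sum_{\nu\in W\lambda}e^\nu$, where $e^\nu(x)=e^{\ip{\nu}{x}}$. We extend the inner product bilinearly to $V_\CC$ and put $\xi_\alpha:=\ip{\xi}{\alpha^\vee}$.

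The multiplicities $g_\alpha=g_{w\alpha}$ are complex, with $g_\alpha:=0$ for $\alpha\notin R$, and $\rho:=\frac12\sum_{\alpha\in R^+}g_\alpha\alpha$. A point $x\in V_\CC$ is \emph{regular} if $e^\alpha(x)\neq1$ for all $\alpha\in R$. The regular points with $\re x\in C$ form a simply connected set $X$. A vector $v_0\in\Int(C)$ is fixed throughout, and $\lesssim$ denotes an inequality up to a factor independent of $\xi$.

The commuting Dunkl-Cherednik operators
\[
T_v:=\partial_v-\ip{\rho}{v}+\sum_{\alpha\in R^+}\frac{g_\alpha\ip{\alpha}{v}}{1-e^{-\alpha}}(1-s_\alpha)
\]
give rise to an operator $q(T)$ for each polynomial $q(\xi)$, through $\ip{\xi}{v}\mapsto T_v$. The hypergeometric system is the system of differential equations $q(T)u=q(\xi)u$ for $W$-invariant $u$, where $q$ runs over the $W$-invariant polynomials. We use the following facts from \cite[Part I, Ch.~4]{HS} and \cite{O93,O00}.

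The Harish-Chandra series
\[
\Phi_\xi=e^{\xi-\rho}\sum_{\kappa\in Q^+}\Gamma_\kappa(\xi)e^{-\kappa},\qquad \Gamma_0=1,
\]
converges for $\re x\in\Int(C)$. It is holomorphic in $(\xi,g)$, apart from at most simple poles along $\xi_\alpha\in\{1,2,\dots\}$, $\alpha\in R^+$. If no $\xi_\alpha$ is an integer, the $\Phi_{w\xi}$ ($w\in W$) form a basis of solutions of the hypergeometric system, and they continue analytically to $X$. Put
\[
\tilde c(\xi):=\prod_{\alpha\in R^+}\frac{\Gamma(\xi_\alpha+\frac12g_{\alpha/2})}{\Gamma(\xi_\alpha+\frac12g_{\alpha/2}+g_\alpha)},\qquad
\Psi_\xi:=\tilde c(\xi)\Phi_\xi,\qquad \tilde F_\xi:=\sum_{w\in W}\Psi_{w\xi}.
\]
The poles of $\tilde c$ are simple and lie along $\xi_\alpha\in\{0,-1,\dots\}$, $\alpha\in R^+$. The function $\tilde F_\xi(x)$ is entire in $(\xi,g)$, and it extends to a $W$-invariant holomorphic function of $x$ near $V$. Moreover $\tilde F_\xi(0)=\tilde F_\rho(x)=\tilde c(\rho)$, an entire function of $g$. By continuation along rays and Hartogs' theorem, $\tilde F_\xi$ is in fact holomorphic on
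\[
U:=\{x\in V_\CC\mid|\im\ip{\alpha}{x}|<2\pi\ \text{for all}\ \alpha\in R\}
\]
(cf.\ \cite{KO}). We call $g$ \emph{nonsingular} if $\tilde c(\rho)\ne0$. This holds when all $g_\alpha\geq0$, and it is the condition under which $F_\xi:=\tilde F_\xi/\tilde c(\rho)$ is defined.

Let $g>0$. Then $F_{\rho+\lambda}=P_\lambda$ is the Jacobi polynomial for $\lambda\in P^+$. Also $F_\xi=|W|^{-1}\sum_wwG_\xi$, where $G_\xi$ is the unique analytic solution of $T_vG_\xi=\ip{\xi}{v}G_\xi$ with $G_\xi(0)=1$. For $x\in V$ and any polynomial $q$ one has $F_{\re\xi}(x)>0$ and \cite{O95,Sch}
\begin{equation}\label{est}
|F_\xi(x)|\le F_{\re\xi}(x),\qquad
|q(\partial)F_\xi(x)|\lesssim(1+|\xi|)^{\deg q}e^{\max_w\re\ip{w\xi}{x}}.
\end{equation}
Hence the Taylor coefficients of order $k$ of $\tilde F_\xi$ at $x=0$ are polynomials in $\xi$ of degree at most $k$. By analyticity this remains true for all complex $g$.

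\begin{remark}\label{parabolic}
For $J\subset\{1,\dots,n\}$, let $W_J$, $\rho_J$ and $\tilde c_J$ refer to the parabolic subsystem $R_J$. If $g$ is nonsingular, then $\tilde c_J(\rho_J)\neq0$. To see this, write
\[
\tilde c(\rho)/\tilde c_J(\rho_J)=\prod_{\alpha\in R^+\setminus R_J}\Gamma(l_\alpha)/\Gamma(l_\alpha+g_\alpha),
\]
where the $l_\alpha$ are linear forms in $g$ with nonnegative coefficients. On a hyperplane where one of the $l_\alpha$ is a nonpositive integer, every such form that is constant is nonpositive. The order of the product along this hyperplane is therefore that of $\prod(1-e^{2\pi i(l_\alpha+g_\alpha)})/(1-e^{2\pi il_\alpha})$. By Macdonald's formula \cite{Mac}, the latter is the quotient of the Poincar\'e polynomials of $W$ and $W_J$, which has no poles. So $\tilde c(\rho)/\tilde c_J(\rho_J)$ is entire.
\end{remark}

\subsection{Difference operators}
The group $\widehat W:=W\ltimes P$ acts on the variable $\xi$ by affine transformations. It acts on functions of $x$ through $W$ and multiplication by $e^\lambda$. Let $\vartheta$ be the dominant root of minimal length, and put
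\[
a_0:=1-\xi_\vartheta,\quad g_0:=g_\vartheta,\qquad a_j:=\xi_{\alpha_j},\quad g_j:=g_{\alpha_j}+2g_{2\alpha_j}\quad(1\le j\le n).
\]
Then $\widehat W$ is generated by the reflections $s_j$ in the hyperplanes $a_j=0$ and by the elements $\pi$ that preserve the alcove bounded by them. The operators $T_v$ and $\widehat W$ generate the degenerate double affine Hecke algebra $\HH$. As a vector space, $\HH=\CC[\widehat W]\otimes\CC[T]$, and the defining relations are \cite{C97}, \cite[Sec.~3]{O00}
\begin{equation}\label{rel}
s_jq(T)-(q\circ s_j)(T)s_j=-g_j\frac{q-q\circ s_j}{a_j}(T),\qquad \pi q(T)=(q\circ\pi^{-1})(T)\pi .
\end{equation}
(The relation for $s_0$ in type $BC_n$ follows from that in type $B_n$, since the extra term $g_{2e_1}(\coth x_1-(\sinh x_1)^{-1}s_0)$ of $T_{e_1}$ anticommutes with $s_0$.) For $p\in\CC[P]$ we also have
\begin{equation}\label{comm}
T_vp=pT_v+\partial_vp+\sum_{\alpha\in R^+}g_\alpha\ip{\alpha}{v}\Delta_\alpha(p)s_\alpha,\qquad \Delta_\alpha(p):=\frac{p-s_\alpha p}{1-e^{-\alpha}} .
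\end{equation}

The space $\OO$ of entire functions of $\xi$ is a right $\HH$-module under
\begin{equation}\label{act}
h\cdot q(T)=qh,\qquad h\cdot\pi=h\circ\pi,\qquad h\cdot s_j=h\circ s_j+\frac{g_j}{a_j}(h\circ s_j-h).
\end{equation}
On polynomials this is the module induced from the trivial representation of $\widehat W$. The action is continuous for locally uniform convergence, and $h\cdot w=h$ for all $w\in W$ if and only if $h$ is $W$-invariant. Thus each $E\in\CC[P]^W$ defines an operator on $\OO^W$,
\[
(D_Ef)(\xi):=(f\cdot E)(\xi)=\sum_{\nu\in P}A_\nu(\xi)f(\xi+\nu).
\]
The sum is finite, and the $A_\nu$ are rational in $\xi$ and polynomial in $g$. By \eqref{act}, $A_\nu(\xi)$ tends to the coefficient of $e^\nu$ in $E$ when $\xi\to+\infty$, meaning that $\xi\in V$ and $\xi_\alpha\to+\infty$ for all $\alpha\in R^+$.

Cherednik's theorem states that $D_E\tilde F=E(x)\tilde F$. Indeed, for $g>0$ the relations \eqref{rel} and the uniqueness of $G$ give
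\[
(a_js_j+g_j)G_\xi=(a_j+g_j)G_{s_j\xi},\qquad \pi G_\xi=G_{\pi\xi}.
\]
So $aG=G\cdot a$ for all $a\in\HH$, and one symmetrizes and continues analytically in $g$. Comparing exponents in the Harish-Chandra expansion, we find
\begin{equation}\label{psi}
\sum_\nu A_\nu(\xi)\Psi_{w(\xi+\nu)}=E\,\Psi_{w\xi}\qquad(w\in W).
\end{equation}
The leading exponents in \eqref{psi} show that if $E$ is supported on $P(\lambda)$, then so is $\nu\mapsto A_\nu$.

\section{Solutions of the hypergeometric difference equation}\label{sec3}
For $x\in V_\CC$, let $\Sol(x)$ be the space of $W$-invariant entire functions $f$ such that
\begin{equation}\label{sys}
D_Ef=E(x)f\qquad\text{for all }E\in\CC[P]^W .
\end{equation}
It suffices to impose \eqref{sys} for generators of $\CC[P]^W$. Since $\Sol(wx)=\Sol(x)$, we may always assume that $\re x\in C$.

By \eqref{psi}, $D_E$ is determined by its action on $\tilde F$. Hence, for reduced $R$ and $\omega\in P^+$ with all $\omega_\alpha\le2$, the explicit operator of \cite[Thm.~1]{DE} is $D_{E_\omega}$, where $E_\omega=\sum_{\mu\le\omega}|W_\mu\omega|\,m_\mu$ and $W_\mu$ is the stabilizer of $\mu\in P^+$. For the types $A$, $B$, $C$, $D$ and $BC$, the system \eqref{sys} is therefore equivalent to the explicit system in \cite[Thms.~1 and~2]{DE}.

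Let $K\subset V$ be nonempty, compact, convex and $W$-invariant. We say that $h\in\OO$ is of \emph{type} $K$ if for all $r,\epsilon>0$
\[
|h(\xi)|\lesssim\exp\Bigl(\max_{y\in K}\re\ip{\xi}{iy}+\epsilon|\xi|\Bigr)\qquad\text{on }|\re\xi|\le r .
\]
Nothing is assumed about the growth in the real directions. By \eqref{act} and the maximum principle, the functions of type $K$ form an $\HH$-submodule of $\OO$. Let $\Sol_K(x)\subset\Sol(x)$ consist of the solutions of type $K$, and put
\[
B_K(x):=\{\beta\in Q^\vee\mid\im x+2\pi\beta\in K\}.
\]

\begin{theorem}\label{T1}
Let $R$ and the complex multiplicities $g$ be arbitrary, and let $x\in X$. The assignment
\begin{equation}\label{Fphi}
\phi\mapsto F^\phi(\xi,x):=\sum_{w\in W}\phi(w\xi)\,\tilde c(w\xi)\,\Phi_{w\xi}(x)
\end{equation}
is a bijection from the space of $P$-periodic entire functions onto $\Sol(x)$. The solution $F^\phi$ is of type $K$ if and only if $\phi$ is a linear combination of the functions $e^{2\pi i\ip{\beta}{\xi}}$ with $\beta\in B_K(x)$.
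\end{theorem}

The choice $\phi=1$ gives back $\tilde F$. More generally,
\begin{equation}\label{branch}
F^\phi(\xi,x)=e^{2\pi i\ip{\rho}{\beta}}F^1(\xi,x+2\pi i\beta)\qquad\text{for }\phi=e^{2\pi i\ip{\beta}{\xi}} .
\end{equation}
So every solution of some type $K$ is a finite combination of branches of the hypergeometric function. At singular points the terms in \eqref{Fphi} cease to make sense, but the solutions can still be counted.

\begin{theorem}\label{T2}
Let $g$ be nonsingular, let $x\in V_\CC$ be arbitrary, and put $B=B_K(x)$. Then
\[
|B|\le\dim\Sol_K(x)\le|WB| .
\]
In particular, $\dim\Sol_K(x)=|K\cap2\pi Q^\vee|$ for every $x\in V$.
\end{theorem}

\begin{corollary}\label{C3}
\textup{(i)} Let $g$ be nonsingular, $x\in U$ and $\im x\in K$. Then $\xi\mapsto F_\xi(x)$ lies in $\Sol_K(x)$, and it spans this space if and only if $B_K(x)=\{0\}$.

\textup{(ii)} Let $g$ be nonsingular, $x\in V$ and $f\in\Sol(x)$. Suppose that $|f(\xi)|\lesssim e^{\tau|\im\xi|}$ on each tube $|\re\xi|\le r$, where
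\[
\tau<2\pi\min_{\alpha\in R}|\alpha^\vee| .
\]
Then $f(\xi)=f(\rho)F_\xi(x)$. The constant $2\pi\min|\alpha^\vee|$ cannot be increased.

\textup{(iii)} If $g$ is singular, then $\Sol(0)$ contains two linearly independent polynomials.
\end{corollary}

Part (i) characterizes $F$ at every point of $U$. Indeed, $\im U$ is the open Voronoi cell of $2\pi Q^\vee$, so $B_K(x)=\{0\}$ when $K$ is the convex hull of $W\im x$.

\begin{remark}
For $R=A_1$, $x=0$ and $z=\xi_\alpha$, the system reads
\[
(z+g)f(z+1)+(z-g)f(z-1)=2zf(z).
\]
When $g=\frac32$, the three solutions predicted by Theorem~\ref{T2} at the critical rate $e^{2\pi|\im z|}$ are $1$, $\cos2\pi z$ and $\cos^2(\pi z)/(4z^2-1)$. Carlson's theorem stops at the rate $e^{\pi|\im z|}$. At the singular value $g=-\frac12$, both $1$ and $z^2$ are solutions.
\end{remark}

\begin{remark}
If $x$ is singular and not real, and $B$ is not $W$-stable, then the two bounds in Theorem~\ref{T2} differ. We have not determined the exact dimension in that case.
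\end{remark}

\section{Proof of Theorem \ref{T1}}\label{sec4}

\subsection{Cancellation of poles}\label{poles}
Let $\re x\in\Int(C)$. The terms $\Psi_{w\xi}$ have at most simple poles along a hyperplane $H=\{\xi_\alpha=k\}$, $k\in\mathbb{Z}$, and no other singularities. At a sufficiently general point of $H$ we have $w\xi\equiv w'\xi$ modulo $Q$ only for $w'\in\{w,ws_\alpha\}$. Since $\tilde F$ has no pole, a comparison of exponents shows that the residues of $\Psi_{w\xi}$ and $\Psi_{ws_\alpha\xi}$ cancel. As $\phi(w\xi)=\phi(ws_\alpha\xi)$ on $H$, the sum
\[
\phi(w\xi)\Psi_{w\xi}+\phi(ws_\alpha\xi)\Psi_{ws_\alpha\xi}
\]
has no pole along $H$. Hence $F^\phi$ is entire in $(\xi,g)$. It is $W$-invariant, and it solves \eqref{sys} by \eqref{psi}.

\subsection{Transport in the position variable}\label{transport}
Put
\[
\mathcal N(x):=\{h\in\OO\mid h\cdot p=p(x)h\text{ for all }p\in\CC[P]\}.
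\]
A regular point $x$ has a free $W$-orbit in the torus $V_\CC/2\pi iQ^\vee$. The invariants vanishing at $x$ then generate the ideal of this orbit in $\CC[P]$. Since $\mathcal N(x)\cdot w=\mathcal N(w^{-1}x)$, the map $h\mapsto\sum_wh\cdot w$ is a bijection $\mathcal N(x)\to\Sol(x)$. Its inverse is $f\mapsto f\cdot\varepsilon_x$, where $\varepsilon_x\in\CC[P]$ equals $1$ at $x$ and vanishes on the rest of the orbit. Both maps preserve the type.

For an $\OO$-valued function $h=h_x$ of the regular point $x$, consider the equation
\begin{equation}\label{ode}
\partial_vh=h\cdot\nabla_v,\qquad
\nabla_v:=T_v+\ip{\rho}{v}-\sum_{\alpha\in R^+}\frac{g_\alpha\ip{\alpha}{v}}{1-e^{-\alpha}(x)}(1-s_\alpha)\in\HH .
\end{equation}
Iterating \eqref{rel} gives $T_vw=wT_{w^{-1}v}-\sum_{\alpha\in R^+\setminus wR^+}g_\alpha\ip{\alpha}{v}s_\alpha w$. Hence the components $h^w:=h\cdot w$ satisfy the KZ equations
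\begin{multline}\label{kz}
\partial_vh^w=\ip{w\xi-\rho}{v}h^w+\sum_{\alpha\in R^+\cap wR^+}g_\alpha\ip{\alpha}{v}h^{s_\alpha w}\\
-\sum_{\alpha\in R^+}\frac{g_\alpha\ip{\alpha}{v}}{e^\alpha(x)-1}(h^w-h^{s_\alpha w}).
\end{multline}
These say that the function $\psi(w^{-1}x):=h^w_x(\xi)$ obeys $T_v\psi=\ip{\xi}{v}\psi$. They are therefore integrable, and $u:=\sum_wh^w$ solves the hypergeometric system \cite{Mat,C91}, \cite[Sec.~3]{O95}.

Write $\|h\|:=(\sum_w|h^w|^2)^{1/2}$, which is a function of $\xi$. Since $\|h\cdot\nabla_v\|\lesssim(1+|\xi|)\|h\|$, Picard iteration solves \eqref{ode} in $\OO$, uniquely, along any path of regular points. In \eqref{kz} the variable $\xi$ enters only on the diagonal. Along a path $x(t)$, $0\le t\le1$, we thus have
\begin{equation}\label{gron}
\|h_{x(1)}\|\lesssim\|h_{x(0)}\|\exp\int_0^1\max_w\re\ip{w\xi}{x'(t)}\,dt .
\end{equation}

Next, for an arbitrary family $h$, put $\delta_p:=h\cdot(p-p(x))$. From \eqref{comm} one computes
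\begin{multline}\label{defect}
\partial_v\delta_p-\delta_p\cdot\nabla_v=(\partial_vh-h\cdot\nabla_v)\cdot(p-p(x))\\
+\delta_{\partial_vp}+\sum_{\alpha\in R^+}\frac{g_\alpha\ip{\alpha}{v}}{1-e^{-\alpha}(x)}\,\delta_{e^{-\alpha}}\cdot\Delta_\alpha(p)s_\alpha .
\end{multline}
If $h$ solves \eqref{ode} and $h_{x_0}\in\mathcal N(x_0)$, then by induction all derivatives of all $\delta_p$ vanish at $x_0$. So $h_x\in\mathcal N(x)$ throughout. Each $f\in\Sol(x_0)$ therefore extends to a function $u(\xi,x)$ that is entire in $\xi$ and solves both \eqref{sys} and the hypergeometric system. We call $u$ the \emph{transport} of $f$.

Conversely, let $u$ be any such joint solution near a regular point $x_0$. For $q=\ip{\xi}{\xi}$, the operator $q(T)$ acts on invariant functions as a differential operator $L$ whose principal part is the Laplacian. The two systems give
\[
[L,E]u=u\cdot(q(T)E-Eq(T)).
\]
The left-hand side is $2\ip{\operatorname{grad}E}{\operatorname{grad}u}$ plus a multiple of $u$, and the gradients of the invariants $E$ span $V_\CC$ at regular points. Hence $\partial_vu=u\cdot a_v(x)$ with $a_v(x)\in\HH$ holomorphic in $x$, and
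\begin{equation}\label{jets}
\text{all $x$-derivatives of $u$ at $x_0$ lie in $u(\cdot,x_0)\cdot\HH$.}
\end{equation}
In particular, $u$ is the transport of its value at $x_0$. Applied to $F^\phi$, this shows that $F^\phi(\cdot,x)\in\Sol(x)$ for all $x\in X$, including boundary points. It also shows that \eqref{Fphi} is injective.

\subsection{Recovery of the periodic function}
Let $x_0\in X$ and $f\in\Sol(x_0)$, with transport $u=\sum_wh^w$ over $X$. Away from the hyperplanes $\xi_\alpha\in\mathbb{Z}$, the $W$-invariance in $\xi$ gives
\[
u=\sum_wb(w\xi)\Phi_{w\xi}
\]
with $b$ holomorphic. Put $\phi:=b/\tilde c$. Comparing exponents in \eqref{sys} and using \eqref{psi}, we get
\[
\sum_\nu A_\nu(\xi)\bigl(\phi(\xi+\nu)-\phi(\xi)\bigr)\Psi_{\xi+\nu}=0 .
\]
The $\Psi_{\xi+\nu}$ are linearly independent, and $A_\lambda\ne0$ for $E=m_\lambda$. So $\phi$ is $P$-periodic.

Let $\mathcal D:=\{\xi\mid\re\xi_{\alpha_j}>r_0,\ 1\le j\le n\}$. We take $r_0$ so large that on $\mathcal D$ the function $\tilde c$ has no zeros or poles and $\re\ip{\xi-w\xi}{v_0}\ge1$ for $w\neq1$. Then, off the hyperplanes,
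\[
b(\xi)=\lim_{t\to+\infty}e^{-\ip{\xi-\rho}{x_0+tv_0}}u(\xi,x_0+tv_0)\qquad(\xi\in\mathcal D).
\]
Along this ray, the matrix of \eqref{kz} is the sum of a constant matrix $M$ and a term that is integrable in $t$ and independent of $\xi$. The matrix $M$ is triangular for the Bruhat order. Its diagonal entries are $\ip{w\xi-\rho}{v_0}$, and its other entries do not depend on $\xi$. An entry of $e^{tM}$ is thus a fixed linear combination of convolutions of the exponentials $e^{t\ip{w\xi-\rho}{v_0}}$, with each $w$ occurring at most once in a convolution. Hence $\|e^{tM}\|\lesssim e^{t\re\ip{\xi-\rho}{v_0}}$, uniformly for $t\geq0$ and $\xi\in\mathcal D$. Gronwall's inequality now yields
\begin{equation}\label{phibound}
|\tilde c(\xi)\phi(\xi)|\lesssim|e^{-\ip{\xi}{x_0}}|\;\|h_{x_0}\|(\xi)\qquad(\xi\in\mathcal D).
\end{equation}
By Riemann's extension theorem $\phi$ is holomorphic on $\mathcal D$, and by periodicity it is entire. This proves that \eqref{Fphi} is bijective.

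Suppose now that $f$ is of type $K$, and write $\phi=\sum_{\beta\in Q^\vee}\phi_\beta e^{2\pi i\ip{\beta}{\xi}}$. We compute $\phi_\beta$ by integrating over a period cell in $\mathcal D$ with $\im\xi=-\eta$. There $1/\tilde c$ grows at most polynomially in $\eta$, so \eqref{phibound} gives
\[
|\phi_\beta|\lesssim\exp\Bigl(\max_{y\in K}\ip{\eta}{y}-\ip{\eta}{\im x_0+2\pi\beta}+\epsilon|\eta|\Bigr).
\]
If $\beta\notin B_K(x_0)$, we let $\eta$ tend to infinity in a direction that separates $\im x_0+2\pi\beta$ from $K$, and obtain $\phi_\beta=0$.

\subsection{Growth of the solutions}\label{growth}
Given any $x_0\in V_\CC$, put $x(t):=x_0+tv_0$. This point is regular for small $t\neq0$. Along this line, \eqref{kz} is a Fuchsian system for $\mathbf h=(h^w)_{w\in W}$:
\begin{equation}\label{fuchs}
t\,\mathbf h'=\Bigl(t\operatorname{diag}\bigl(\ip{w\xi}{v_0}\bigr)+\sum_{j\ge0}M_jt^j\Bigr)\mathbf h .
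\end{equation}
The matrices $M_j$ are independent of $\xi$, and $\|M_j\|=O(r^{-j})$ for some $0<r\le1$.

\begin{lemma}\label{frob}
Let $h=t^\sigma\sum_{k\ge0}h_kt^k$, with $h_k\in\OO$, be a formal solution of \eqref{ode} along $x(t)$. Then the series converges for $|t|<r$, and there are constants $c$ and $k_0$ such that
\[
\|h\|\le|t^\sigma|\,e^{c|t||\xi|}\,(1-|t|/r)^{-c}\max_{k\le k_0}\|h_k\| .
\]
\end{lemma}
\begin{proof}
For $k$ larger than some $k_0$ we have $\|(k+\sigma-M_0)^{-1}\|\le2/k$. Then \eqref{fuchs} gives, with some $c\geq1$,
\[
k\|h_k\|\le c|\xi|\,\|h_{k-1}\|+c\sum_{j=1}^kr^{-j}\|h_{k-j}\| .
\]
The Taylor coefficients of $e^{c|\xi|t}(1-t/r)^{-c}$ are at least $1$ and satisfy this recursion with equality. The claim follows by induction.
\end{proof}

Take $x_0=0$ and $h=\tilde F(x(t))\cdot\varepsilon_{x(t)}$, which solves \eqref{ode} by Section~\ref{transport}. Choose $\lambda\in P$ such that the numbers $\ip{\lambda}{wv_0}$ are distinct. For $x=x(t)$ we may then use
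\[
\varepsilon_x=\prod_{w\ne1}\frac{e^\lambda-e^\lambda(wx)}{e^\lambda(x)-e^\lambda(wx)} .
\]
So $h$ is meromorphic at $t=0$, and its Laurent coefficients are polynomials in $\xi$. By Lemma~\ref{frob}, $\|h_{tv_0}\|\lesssim e^{2ct|\xi|}$ for each small $t>0$.

For $x\in X$, apply \eqref{gron} to the segments from $tv_0$ to $tv_0+i\im x$ and from there to $x$. The second segment has a real direction, so it contributes a bounded factor on each tube $|\re\xi|\le r'$. As $t$ is arbitrarily small, $F^1(\cdot,x)$ is of type $K$ whenever $\im x\in K$. In view of \eqref{branch}, this completes the proof of Theorem~\ref{T1}.

\section{Proof of Theorem \ref{T2}}\label{sec5}
Fix $x_0$ with $\re x_0\in C$, and put $B=B_K(x_0)$ and $x(t)=x_0+tv_0$. For small $t>0$ the point $x(t)$ lies in $X$ and has the same imaginary part as $x_0$. Let $K_\epsilon$ be the closed $\epsilon$-neighborhood of $K$. For small $\epsilon$, replacing $K$ by $K_\epsilon$ does not change $B$. Let $\mathcal B$ be the space of the $F^\phi$ for which $\phi$ has Fourier support in $B$.

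\subsection{Lower bound}\label{lower}
By \eqref{gron}, transport around a small circle $|t|=\epsilon$ enlarges the type by $O(\epsilon)$. By Theorem~\ref{T1}, this monodromy preserves $\mathcal B$. Multiply a basis of $\mathcal B$ by $t^{-\Lambda}$, where $e^{2\pi i\Lambda}$ is the monodromy matrix. We obtain $|B|$ single-valued families $u_j(t)\in\Sol(x(t))$ on a punctured disc, linearly independent for each $t$.

By \eqref{fuchs} and Gronwall's inequality, these families have at most a pole at $t=0$, of order bounded independently of $\xi$. Their Laurent coefficients are of type $K$, by Cauchy's formula on arbitrarily small circles. After multiplying by a power of $t$, we may assume that the $u_j$ are holomorphic at $0$.

If there is a nontrivial relation $\sum_jc_ju_j(0)=0$, we replace one $u_j$ with $c_j\ne0$ by $t^{-1}\sum_jc_ju_j$. This lowers the order of vanishing at $t=0$ of a fixed nonzero determinant $\det(u_j(t)(\xi^{(k)}))$, so the process stops. It ends with $|B|$ independent elements $u_j(0)$ of $\Sol_K(x_0)$.

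\subsection{Deformation to a regular point}
The upper bound rests on the following lemma, which holds for all $g$.

\begin{lemma}\label{deform}
If $0\ne f\in\Sol_K(x_0)$, then there is a nonzero $F^\phi\in\mathcal B$ such that $F^\phi(\cdot,x(t))$ lies in the closure of $N:=f\cdot\HH$ for small $t>0$.
\end{lemma}
\begin{proof}
Let $\mathfrak m\subset\CC[P]$ be the maximal ideal of $x_0$, and put $N_k:=\{h\in N\mid h\cdot\mathfrak m^k=0\}$.

\emph{Step 1: $N_1$ is finite-dimensional.}
The module $N$ is generated over the polynomials in $\xi$ by the finite-dimensional space $f\cdot\CC[P]$. So its span over $\CC(\xi)$ has finite dimension. Solving \eqref{act} for $h\circ s_j$ shows that every translate of $h\in\OO$ is a combination of functions $h\cdot\hat w$, $\hat w\in\widehat W$, with rational coefficients independent of $h$. For $h\in N_1$ it follows that
\[
\mathbf h(\xi+\lambda)=M_\lambda(\xi)\mathbf h(\xi)\qquad(\lambda\in P),
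\]
with rational matrices $M_\lambda$ independent of $h$.

Consider a shortest relation $\mathbf h_1+\sum_{j>1}r_j\mathbf h_j=0$ over $\CC(\xi)$ among such vectors. Applying $M_\lambda$ and shifting back gives the same relation with coefficients $r_j(\xi-\lambda)$. So the $r_j$ are periodic, hence constant. Vectors $\mathbf h$ that are independent over $\CC$ are therefore independent over $\CC(\xi)$, and $\dim N_1<\infty$.

\emph{Step 2: $\dim N_k$ grows at least like $k^n$.}
Let $\mathfrak a\subset\CC[P]$ be the ideal of the orbit $Wx_0$. Some power $\mathfrak a^d$ annihilates $f$. Since $\mathfrak a$ is $W$-stable, the Leibniz rule shows that $\partial_v$ and $\Delta_\alpha$ map $\mathfrak a^{k+1}$ into $\mathfrak a^k$. By \eqref{comm}, $\mathfrak a^k$ then annihilates $qf$ for every polynomial $q$ of degree at most $k-d$. The subspace of $N$ annihilated by $\mathfrak a^k$ is the sum of the spaces $N_k\cdot w$, $w\in W$. Hence $|W|\dim N_k\ge\binom{n+k-d}{n}$ for $k\geq d$.

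\emph{Step 3: a formal family of eigenvectors.}
Let $N^*$ be the linear dual of $\bigcup_kN_k$. It is a module over the completion $\CC[[x-x_0]]$ of $\CC[P]$, and $N^*/\mathfrak m^kN^*$ is dual to $N_k$. By Step 1 it is finitely generated. By Step 2 it has Krull dimension $n$, and hence full support. Its restriction to the line $x(t)$ therefore has positive rank, by Nakayama's lemma. Consequently
\[
\mathcal F:=\operatorname{Hom}_{\CC[[x-x_0]]}(N^*,\CC[[t]])
\]
is a nonzero free $\CC[[t]]$-module of finite rank. Taking coefficients of the powers of $t$ identifies it with
\[
\{h\in N[[t]]\mid h\cdot p=p(x(t))h\text{ for all }p\in\CC[P]\}.
\]

\emph{Step 4: a convergent solution.}
The element $t\nabla_{v_0}$ is regular at $t=0$. By \eqref{defect}, the operator $h\mapsto th'-h\cdot t\nabla_{v_0}$ preserves $\mathcal F$. In a basis it has the form $t\,d/dt+M(t)$, with $M(t)$ a matrix over $\CC[[t]]$. Let $\sigma$ be an eigenvalue of $-M(0)$ with maximal real part. The Frobenius recursion then has no resonances, and it produces $0\neq h\in\mathcal F$ such that $t^\sigma h$ solves \eqref{ode} formally.

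By Lemma~\ref{frob} this series converges. For small $t>0$ its sum is a nonzero element of $\mathcal N(x(t))$. It lies in the closure of $N$ and is of type $K_{ct}$. By Theorem~\ref{T1}, its symmetrization has the required form.
\end{proof}

\subsection{Interpolation}
Let $m$ be a large positive number. For $\beta\in WB\cap C$, with stabilizer $W_J$, put
\[
\zeta_\beta:=\rho_J-im\beta,\qquad \zeta_\beta^-:=-\rho_J-im\beta\in W_J\zeta_\beta .
\]
Since $a_j(\zeta^-_\beta)=-g_j$ for $j\in J$, formula \eqref{act} shows that
\begin{equation}\label{node}
(h\cdot w)(\zeta^-_\beta)=h(\zeta^-_\beta)\qquad(h\in\OO,\ w\in W_J).
\end{equation}
Let $Z$ be the space of all $h\in\OO$ such that $(h\cdot\hat w)(\zeta^-_\beta)=0$ for all $\hat w\in\widehat W$ and all $\beta\in WB\cap C$. It is closed, and it is an $\HH$-submodule because $\HH=\CC[\widehat W]\otimes\CC[T]$.

By \eqref{node}, a function $f\in\Sol(x_0)$ lies in $Z$ as soon as $(f\cdot p)(\zeta^-_\beta)=0$ for each $\beta$ and all $p\in\CC[P]^{W_J}$. The ring $\CC[P]^{W_J}$ is free of rank $|W/W_J|=|W\beta|$ over $\CC[P]^W$ \cite{Ste}. So membership in $Z$ imposes at most $|WB|$ linear conditions on $f$. It remains to show that $\Sol_K(x_0)\cap Z=0$.

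Suppose otherwise. By Lemma~\ref{deform} and \eqref{jets}, there is then a nonzero $\phi$, with Fourier support in $B$, such that $F^\phi(\zeta_\beta,x)=0$ identically in $x$ for every $\beta\in WB\cap C$.

Fix such a $\beta$, and let $W^J:=\{w\in W\mid w\alpha_j\in R^+\text{ for }j\in J\}$. We split $F^\phi$ into the sums
\[
\Theta_w:=\sum_{w'\in wW_J}\phi(w'\xi)\Psi_{w'\xi}\qquad(w\in W^J).
\]
For large $m$, only roots of $R_J$ give polar hyperplanes through $\zeta_\beta$. By Section~\ref{poles}, each $\Theta_w$ is thus holomorphic in $(\xi,g)$ near $\xi=\zeta_\beta$.

For generic $g$, no pole passes through $\zeta_\beta$. Moreover $\tilde c(w'\zeta_\beta)=0$ for $w'\notin W^J$, because $(w'\zeta_\beta)_\alpha=-g_j$ when $\alpha=-w'\alpha_j$ is positive and $j\in J$. So $\Theta_w=\phi(w\zeta_\beta)\Psi_{w\zeta_\beta}$ at $\xi=\zeta_\beta$. By continuity in $g$, for the given multiplicities $\Theta_w$ is at this point a series in the exponentials $e^{w\zeta_\beta-\rho-\kappa}$, $\kappa\in Q^+$. Its coefficient at $\kappa=0$ is
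\[
\phi(w\zeta_\beta)\;\tilde c_J(\rho_J)\prod_{\alpha\in R^+\setminus wR_J}
\frac{\Gamma\bigl((w\zeta_\beta)_\alpha+\frac12g_{\alpha/2}\bigr)}{\Gamma\bigl((w\zeta_\beta)_\alpha+\frac12g_{\alpha/2}+g_\alpha\bigr)} .
\]
For large $m$ the arguments of the gamma functions are not real, and $\tilde c_J(\rho_J)\ne0$ by Remark~\ref{parabolic}. The exponents $w\zeta_\beta$ are distinct modulo $Q$, as their imaginary parts differ. Hence $\phi(w\zeta_\beta)=0$ for all $w\in W^J$.

We have now found, for each $\gamma=w\beta\in WB$, a zero $\zeta_\gamma=w\rho_J-im\gamma$ of $\phi$. Consider
\[
\det\bigl(e^{2\pi i\ip{\gamma'}{\zeta_\gamma}}\bigr)_{\gamma,\gamma'\in WB}.
\]
The term belonging to a permutation $\varpi$ of $WB$ has modulus $\exp\bigl(2\pi m\sum_\gamma\ip{\varpi\gamma}{\gamma}\bigr)$, up to a positive factor independent of $m$. This exponent is maximal only for the identity. So the determinant is nonzero for large $m$, which forces $\phi=0$. This contradiction proves Theorem~\ref{T2}.

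\subsection{Uniqueness}
We deduce Corollary~\ref{C3}. Let $x_0\in U$ and $\im x_0\in K$. By Section~\ref{growth} and \eqref{gron}, $F$ is of type $K_{O(\epsilon)}$ on the circle $x(t)$, $|t|=\epsilon$, uniformly in $t$. Cauchy's formula shows that it is of type $K$ at $x_0$. Part (i) now follows from Theorem~\ref{T2}.

Part (ii) is the case in which $K$ is a ball, since $F_\rho=1$ and the shortest nonzero vectors of $Q^\vee$ are coroots. Multiplying $F$ by $\sum_\beta e^{2\pi i\ip{\beta}{\xi}}$, summed over the shortest coroots, shows that the constant is optimal.

For part (iii), note that $1\in\Sol(0)$ by \eqref{act}. The lowest nonzero Taylor coefficient of $t\mapsto\tilde F_\xi(tv_0)$ is also a polynomial in $\Sol(0)$. It vanishes at $\xi=\rho$, because $\tilde F_\rho=\tilde c(\rho)=0$, so it is not constant.

\section{Characterization by a single difference equation}\label{sec6}
The next theorem applies in particular to $E=E_\omega$ for any nonzero small weight $\omega$. It is thus a converse to each individual equation of \cite[Thm.~1]{DE}, for every reduced root system.

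\begin{theorem}\label{T4}
Let $g>0$, $x\in V$ and $0\ne\omega\in P^+$. Let $E=\sum_{\nu\in P(\omega)}c_\nu e^\nu$ be $W$-invariant, with all $c_\nu>0$. A $W$-invariant entire function $f$ satisfies
\[
D_Ef=E(x)f\qquad\text{and}\qquad|f(\xi)|\lesssim F_{\re\xi}(x)\quad(\xi\in V_\CC)
\]
if and only if $f(\xi)=f(\rho)F_\xi(x)$.
\end{theorem}
\begin{proof}
Multiples of $F$ have both properties, by \eqref{est}. For the converse we assume $x\in C$, and we put $\ell(p):=(D_pf)(\rho)$ for $p\in\CC[P]^W$. Then $\ell(Ep)=E(x)\ell(p)$.

\emph{Step 1: $\ell(P_\lambda)=f(\rho+\lambda)$.}
As in \eqref{node}, the value $h(-\rho)$ is unchanged by the action of $W$. The action of $T_v$ multiplies it by $-\ip{\rho}{v}$. The constant function $1$ of $x$ obeys the same rules under the left action. Hence
\[
(h\cdot a)(-\rho)=(h\cdot a(1))(-\rho)\qquad(a\in\HH),
\]
where $a(1)\in\CC[P]$. Take $h=1$ and $a=q(T)P_\lambda$, with $q$ an invariant polynomial. Since $-\rho\in W\rho$ and $1\cdot P_\lambda=P_\lambda(0)=1$, we get $(D_{P_\lambda}q)(\rho)=q(\rho+\lambda)$. The invariant polynomials are dense in $\OO^W$, so the claim follows.

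\emph{Step 2: $f$ is a derivative of $F$.}
By Step 1 and \eqref{est}, $\ell(P_\mu)=O(e^{\ip{\mu}{x}})$. Expand $m_\lambda$ in the orthogonal polynomials $P_\mu$, $\mu\le\lambda$. The coefficients are bounded by the quotients of the $L^2$-norms of $m_\lambda$ and $P_\mu$. These grow at most polynomially, by the norm formula \cite[Part I, Ch.~3]{HS}. So $\ell(m_\lambda)e^{-\ip{\lambda}{x}}$ has polynomial growth.

The coefficient of $m_\lambda$ in $p$ is at most $e^{-\ip{\lambda}{x}}\sup_{\theta\in V}|p(x+i\theta)|$ in modulus. Hence there are constants $c$ and $d$ such that
\[
|\ell(p)|\le c\,(1+\deg p)^d\sup_{\theta\in V}|p(x+i\theta)| ,
\]
where $\deg p$ is the largest length of an exponent of $p$.

Every root is a difference of two elements of $P(\omega)$. As the $c_\nu$ are positive, there is a $c'>0$ with
\[
|E(x+i\theta)|\le E(x)\exp\bigl(-c'\operatorname{dist}(\theta,2\pi P^\vee)^2\bigr).
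\]
If $p$ vanishes to order $2d+1$ at the points of $x+2\pi iP^\vee$, it follows that
\[
\ell(p)=\ell\bigl(pE^k/E(x)^k\bigr)=O(k^{-1/2})\qquad(k\to\infty),
\]
so $\ell(p)=0$. Therefore $\ell$ is a finite combination of derivatives at these points. For $\lambda\in P^+\cap Q$ the polynomial $P_\lambda$ is $2\pi iP^\vee$-periodic. Thus there is a polynomial $q$ such that $f(\xi)-q(\partial)F_\xi(x)$ vanishes on $\rho+(P^+\cap Q)$.

After division by $e^{\ip{\xi}{x}}$, this difference has polynomial growth for $\re\xi\in C$, by \eqref{est}. Write $\xi=\rho+|P/Q|\sum_jz_j\omega_j$, where the $\omega_j$ are the generators of $P^+$. Carlson's theorem \cite[Sec.~5.8]{Tit} states that a holomorphic function of polynomial growth on $\re z\ge0$ that vanishes at $0,1,2,\dots$ is zero. Applying it to each $z_j$ in turn gives $f(\xi)=q(\partial)F_\xi(x)$.

\emph{Step 3: $f$ is a multiple of $F$.}
The space $Y:=\{D_pf\mid p\in\CC[P]^W\}$ is now finite-dimensional and consists of functions of type $\{0\}$. The commuting operators $D_p-p(x)$ act nilpotently on it.

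The polynomials $\chi=\sum_{\nu\in P(\lambda)}e^\nu$, $\lambda\in P^+$, span $\CC[P]^W$. The coefficients $A_\nu$ of $D_\chi$ are real on $V$, vanish for $\nu\notin P(\lambda)$, and otherwise tend to $1$ as $\xi\to+\infty$. So they are eventually nonnegative. Since $D_\chi F=\chi(x)F$, the seminorm
\[
[h]:=\limsup_{\xi\to+\infty}|h(\xi)|/F_\xi(x)
\]
satisfies $[D_\chi h]\le\chi(x)[h]$. It is finite on $f$, and hence on $Y$.

Suppose that $f\notin\Sol(x)$. By nilpotency there are $h\in Y$ and $\chi$ such that $(D_\chi-\chi(x))h$ is a nonzero element of $\Sol(x)$. By Corollary~\ref{C3}, this element equals $bF$ with $b\ne0$. Then
\[
\chi(x)^{-k}D_\chi^kh=h+kb\,\chi(x)^{-1}F .
\]
The left-hand side has seminorm at most $[h]$, whereas the seminorm of the right-hand side is unbounded in $k$. This is a contradiction. So $f\in\Sol(x)$, and Corollary~\ref{C3} gives $f=f(\rho)F$.
\end{proof}

\begin{remark}
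For $n\geq2$, a bound in the real directions cannot be dispensed with. By Corollary~\ref{C3}(i), for any $x'\in V$ with $E(x')=E(x)$ the function $F_\xi(x')$ is a solution of type $\{0\}$ of the same single equation. We do not claim that the growth allowed in the imaginary directions in Theorem~\ref{T4} is optimal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} A. Borodin and V. Gorin, General $\beta$-Jacobi corners process and the Gaussian free field, Comm. Pure Appl. Math. 68 (2015), 1774--1844.

\bibitem{Cha} O. A. Chalykh, Bispectrality for the quantum Ruijsenaars model and its integrable deformation, J. Math. Phys. 41 (2000), 5139--5167.

\bibitem{C91} I. Cherednik, A unification of Knizhnik-Zamolodchikov and Dunkl operators via affine Hecke algebras, Invent. Math. 106 (1991), 411--431.

\bibitem{C97} I. Cherednik, Inverse Harish-Chandra transform and difference operators, Internat. Math. Res. Notices 1997, no. 15, 733--750.

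\bibitem{CD} G. Choquet and J. Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$, C. R. Acad. Sci. Paris 250 (1960), 799--801.

\bibitem{DE} J. F. van Diejen and E. Emsiz, Difference equation for the Heckman-Opdam hypergeometric function and its confluent Whittaker limit, Adv. Math. 285 (2015), 1225--1240.

\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum, Differential equations in the spectral parameter, Comm. Math. Phys. 103 (1986), 177--240.

\bibitem{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, On the category $\mathcal O$ for rational Cherednik algebras, Invent. Math. 154 (2003), 617--651.

\bibitem{HS} G. Heckman and H. Schlichtkrull, Harmonic Analysis and Special Functions on Symmetric Spaces, Academic Press, 1994.

\bibitem{KK} S. Kharchev and S. Khoroshkin, Wave function for $GL(n,\mathbb R)$ hyperbolic Sutherland model II. Dual Hamiltonians, arXiv:2108.05393.

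\bibitem{KO} B. Kr\"otz and E. Opdam, Analysis on the crown domain, Geom. Funct. Anal. 18 (2008), 1326--1421.

\bibitem{LS} G. Letzter and J. V. Stokman, Macdonald difference operators and Harish-Chandra series, Proc. London Math. Soc. 97 (2008), 60--96.

\bibitem{Mac} I. G. Macdonald, The Poincar\'e series of a Coxeter group, Math. Ann. 199 (1972), 161--174.

\bibitem{Mat} A. Matsuo, Integrable connections related to zonal spherical functions, Invent. Math. 110 (1992), 95--121.

\bibitem{M} M. van Meer, Bispectral quantum Knizhnik-Zamolodchikov equations for arbitrary root systems, Selecta Math. 17 (2011), 183--221.

\bibitem{MS} M. van Meer and J. V. Stokman, Double affine Hecke algebras and bispectral quantum Knizhnik-Zamolodchikov equations, Int. Math. Res. Not. 2010, no. 6, 969--1040.

\bibitem{O93} E. M. Opdam, An analogue of the Gauss summation formula for hypergeometric functions related to root systems, Math. Z. 212 (1993), 313--336.

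\bibitem{O95} E. M. Opdam, Harmonic analysis for certain representations of graded Hecke algebras, Acta Math. 175 (1995), 75--121.

\bibitem{O00} E. M. Opdam, Lectures on Dunkl operators, arXiv:math/9812007.

\bibitem{Ros} M. R\"osler, Positive convolution structure for a class of Heckman-Opdam hypergeometric functions of type $BC$, J. Funct. Anal. 258 (2010), 2779--2800.

\bibitem{Rui} S. N. M. Ruijsenaars, Finite-dimensional soliton systems, in: Integrable and Superintegrable Systems, World Scientific, 1990, 165--206.

\bibitem{Sch} B. Schapira, Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel, Geom. Funct. Anal. 18 (2008), 222--250.

\bibitem{Ste} R. Steinberg, On a theorem of Pittie, Topology 14 (1975), 173--177.

\bibitem{Sto} J. V. Stokman, The $c$-function expansion of a basic hypergeometric function associated to root systems, Ann. of Math. 179 (2014), 253--299.

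\bibitem{Tit} E. C. Titchmarsh, The Theory of Functions, 2nd ed., Oxford University Press, 1939.

\bibitem{VV} M. Varagnolo and E. Vasserot, From double affine Hecke algebras to quantized affine Schur algebras, Int. Math. Res. Not. 2004, no. 26, 1299--1333.

\end{thebibliography}

\end{document}
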